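\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
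\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\title{The two Schwartz spaces of a parabolic basic affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a split reductive group over a non-archimedean local field and $P=MU_P$ a parabolic subgroup. Braverman and Kazhdan defined two Schwartz spaces on $G/U_P$, one using the asymptotic Hecke algebra and one using normalized intertwining operators. They conjectured that the first contains the second, and that the two have the same $M$-cuspidal part. We show that the inclusion is false for $\Sp_{2n}$, $n\geq 3$, however the operators are normalized, and we prove the equality of cuspidal parts for all $G$ and $P$. For $\GL_n$ over a $p$-adic field we prove both statements.
\end{abstract}

\section{Introduction}
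Let $F$ be a non-archimedean local field and $G$ the group of $F$-points of a split connected reductive group. For a parabolic subgroup $P=MU_P$, put $X_P=G/U_P$ and write $\Ss_c(X_P)$ for the space of locally constant compactly supported functions on $X_P$. If $Q$ is another parabolic subgroup with Levi factor $M$, normalized intertwining operators give unitary $G\times M$-isomorphisms $\Phi_{P|Q}\colon L^2(X_Q)\to L^2(X_P)$. These do not preserve compactness of support, so one looks for a larger space of functions that is independent of $P$.

In \cite{BK18}, Braverman-Kazhdan defined a subalgebra $\JJ$ of the Harish-Chandra Schwartz algebra of $G$ which extends Lusztig's asymptotic Hecke algebra $J$ \cite{Lus} beyond the Iwahori level. In \cite{BK19} they introduced the spaces
\[
\Ss(X_P)=\JJ\cdot\Ss_c(X_P),\qquad \Ss'(X_P)=\sum_Q\Phi_{P|Q}\,\Ss_c(X_Q),
\]
and conjectured that
\begin{enumerate}
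\item[(C1)] $\Ss'(X_P)\subset\Ss(X_P)$;
\item[(C2)] the $M$-cuspidal parts $\Ss'(X_P)_\cusp$ and $\Ss(X_P)_\cusp$ are equal.
\end{enumerate}
As $\JJ$ commutes with the $\Phi_{P|Q}$, statement (C1) for all $P$ says exactly that $\Phi_{P|Q}\Ss(X_Q)=\Ss(X_P)$. Special cases are treated in \cite{BK19}. For a Borel subgroup $B$, the action of $J$ on the Iwahori-invariants of $\Ss'(X_B)$ goes back to \cite{BK18}, and is made explicit for $\SL_2$ in \cite{SL2}. We know of no earlier result deciding either conjecture in general. Here we settle both.

\begin{theorem}
\label{thm false}
Let $G=\Sp_{2n}$ with $n\geq 3$, and $M=\GL_1^{n-3}\times\GL_2\times\SL_2$. There are parabolic subgroups $P,Q$ with Levi factor $M$ such that no unitary $G\times M$-map $L^2(X_P)\to L^2(X_Q)$ carries $\Ss_c(X_P)$ into $\Ss(X_Q)$. Thus (C1) is false for every normalization of the intertwining operators.
\end{theorem}

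\begin{rem}
For $n=3$ the obstruction lies in the Iwahori block, on the representations $(\chi_1\times\chi_2)\otimes\St$ of $M$. It is found at a single non-unitary point of this two-dimensional family, which is why no scalar normalizing factor can remove it.
\end{rem}

\begin{theorem}
\label{thm cusp}
Normalize the intertwining operators as in Lemma \ref{lem normalization}. Then for every $G$ and $P$,
\[
\Ss'(X_P)_\cusp=\Ss(X_P)_\cusp.
\]
In particular $\Phi_{P|Q}\Ss(X_Q)_\cusp=\Ss(X_P)_\cusp$. The same holds for any normalization which has properties (a) and (b) of that lemma on supercuspidal representations.
\end{theorem}

Every irreducible representation of a torus is cuspidal, so we obtain
\begin{cor}
\label{cor Borel}
We have $\Ss(X_B)=\Ss'(X_B)$. If the derived group of $G$ is simply connected, then $\JJ\cdot\Ss_c(X_B)$ is the Schwartz space of the basic affine space defined in \cite{BK99}.
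\end{cor}

A related method appears in Dawydiak's paper \cite{Daw}. To compute values of elements of $J$ in the lowest two-sided cell, he passes by the Plancherel formula to operators on the tempered principal series and continues them algebraically in the Satake parameter. He then works in the Schwartz space of $X_B$, where that summand of $J$ is a matrix algebra over functions on the spectrum. We use the same passage for every tempered family, but in the other direction: the matrix algebra is known, and we use it to determine the Schwartz space. Conjectures (C1) and (C2) are not considered in \cite{Daw}. That paper does suggest the spaces $\Ss(X_P)$ as a route to the other cells, and it points to the difference between discrete and supercuspidal support as a likely obstacle. Theorems \ref{thm false} and \ref{thm cusp} show that the comparison of the two spaces breaks down only where these supports differ.

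\subsection{General linear groups}
The proof of Theorem \ref{thm false} uses a non-generic tempered representation. General linear groups have none, and for them the conjectures survive.
\begin{theorem}
\label{thm GLn}
Let $G=\GL_n$, let $F$ have characteristic zero, and use Shahidi's normalization of the intertwining operators. Then $\Phi_{P|Q}\Ss(X_Q)=\Ss(X_P)$ for all $P,Q$, and both (C1) and (C2) hold.
\end{theorem}
The hypothesis on $F$ is there only so that we can quote \cite{Sha}. We do not classify the pairs $(G,M)$ for which (C1) holds.

We end with an example, which also fixes our signs.
\begin{ex}
\label{ex SL2}
Let $G=\SL_2$, so that $X_B=F^2\setminus\{0\}$, and let $\Phi$ be the symplectic Fourier transform. Then $\Ss'(X_B)=\Ss_c(F^2)$. Put $\nu=|\cdot|_F$ and $L(s)=(1-q^{-s})^{-1}$, where $q$ is the order of the residue field. As $\Phi$ is the standard intertwining operator times Tate's $\gamma$-factor, it is regular and invertible on ramified principal series. From $i_B(\nu^{-s})$ to $i_B(\nu^s)$ it is regular and nonzero for $\re s\geq0$, and it multiplies the spherical vector by $L(1+s)/L(1-s)$. Corollary \ref{cor Borel} therefore reads
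\[
\JJ\cdot\Ss_c(F^2\setminus\{0\})=\Ss_c(F^2).
\]
At both points $s=\pm1$, the coinvariants of $\Ss_c(F^2)$ have the trivial representation as a quotient, given by evaluation at $0$ and by integration. So the induced modules on which $\JJ$ must act are those having their Langlands constituent as a \emph{quotient}.
\end{ex}

\section{Notation and conventions}
\subsection{Intertwining operators}
For a Levi subgroup $L$, let $\X(L)$ be the complex torus of unramified characters, and put $\chi^*=\bar\chi^{-1}$. Let $\tau$ be a discrete series representation of $L$ and $R$ a parabolic subgroup with Levi factor $L$. The normalized inductions $i_R(\tau\chi)$ are realized on one vector space, and the words \emph{rational} and \emph{regular} refer to matrix coefficients as functions of $\chi$. We call $\chi$ \emph{$R$-dominant} if $\pair{\re\chi}{\alpha^\vee}\geq0$ for all roots $\alpha$ of $R$. Then $i_R(\tau\chi)$ is a direct sum of Langlands standard modules.

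Write $A_{R'|R}(\chi)\colon i_R(\tau\chi)\to i_{R'}(\tau\chi)$ for the standard intertwining operator. We use the following facts \cite[\S IV]{Wal}.
\begin{enumerate}
\item[(I1)] The operator $A_{R'|R}$ is rational and generically invertible, and $i_R(\tau\chi)$ is generically irreducible.
\item[(I2)] Along a minimal gallery, $A_{R'|R}$ is a product of operators for adjacent parabolics. If $R,R'$ are adjacent and $\alpha$ is the reduced root of $R'$ that is not a root of $R$, then $A_{R'|R}$ is induced from the rank one Levi subgroup $L_\alpha$. Moreover $A_{R|R'}(\chi)=A_{R'|R}(\chi^*)^*$, and $A_{R|R'}A_{R'|R}$ is a scalar function $d_\alpha$.
\item[(I3)] If $\tau$ is supercuspidal, the operator for adjacent parabolics is regular and nonzero wherever $\pair{\re\chi}{\alpha^\vee}\neq0$. See also \cite[\S 5.4]{Sil}.
\end{enumerate}

The next lemma adapts the familiar argument of Langlands and Arthur \cite[\S 2]{Art} for factoring the Plancherel density. What matters here is the half-plane chosen in (b).

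\begin{lem}
\label{lem normalization}
There are rational scalar multiples $\Phi_{R'|R}$ of the $A_{R'|R}$ such that
\begin{enumerate}
\item[(a)] $\Phi_{R''|R'}\Phi_{R'|R}=\Phi_{R''|R}$, and $\Phi_{R'|R}(\chi)$ is unitary for unitary $\chi$;
\item[(b)] for $R,R',\alpha$ as in (I2), $\Phi_{R'|R}$ is regular and nonzero wherever $\pair{\re\chi}{\alpha^\vee}\geq0$;
\item[(c)] the scalars depend only on the class of $\tau\chi$, and are invariant under conjugation in $G$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $R,R'$ be adjacent and $A=A_{R'|R}$. The orbit of $\tau$, taken modulo twists by $\X(L_\alpha)$, is a copy of $\C^\times$. Choose a coordinate $z$ on it for which the condition in (b) is $|z|\leq1$, and put $z^*=\bar z^{-1}$. Let $\ord_zA$ be the least order of a matrix coefficient of $A$. Choose a rational function $r_\alpha$ on $\C^\times$ with
\[
\ord_z r_\alpha=-\ord_zA\quad(|z|\leq1),\qquad
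\ord_z r_\alpha=\ord_{z^*}A-\ord_zd_\alpha\quad(|z|>1),
\]
and put $r_{-\alpha}(z)=\overline{r_\alpha(z^*)}$.

We have $d_\alpha(z)=\overline{d_\alpha(z^*)}$. On the unit circle $A^*A=d_\alpha$, so there $\ord_zd_\alpha=2\ord_zA$. Hence $r_\alpha r_{-\alpha}d_\alpha$ has no zeros or poles on $\C^\times$. It is nonnegative on the circle, so it is a positive constant, which we scale to be $1$. This determines $r_\alpha$ up to $cz^k$ with $|c|=1$. We remove the ambiguity by asking that $r_\alpha$ have a positive limit as $z\to0$.

Now $r_\alpha A$ satisfies (b) and is unitary on the circle. Its inverse $r_{-\alpha}A_{R|R'}$ is the adjoint of its value at $z^*$, so it satisfies (b) for the root $-\alpha$. Thus $r_{-\alpha}$ is the function that the same recipe attaches to $-\alpha$. For general $R,R'$, multiply $A_{R'|R}$ by the product of the $r_\alpha$ over the reduced roots of $R'$ that are not roots of $R$. Then (a) follows from (I2), and (c) holds because the $r_\alpha$ are uniquely determined.
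\end{proof}

\subsection{The asymptotic Hecke algebra}
Let $\HH(G)$ be the Hecke algebra and $\mathcal C(G)$ the Harish-Chandra Schwartz algebra.
\begin{dfn}[\cite{BK18}]
\label{def J}
The algebra $\JJ$ consists of those $j\in\mathcal C(G)$ such that, for all $R$ and $\tau$, the function $\chi\mapsto i_R(\tau\chi)(j)$ on unitary characters extends to a rational function on $\X(L)$ that is regular at every $R$-dominant $\chi$.
\end{dfn}
In \cite{BK18} the condition is imposed for all tempered $\tau$. This is equivalent, since these are summands of representations induced from discrete series. Whether one writes the dominance condition for $\chi$ or for $\chi^{-1}$ depends on conventions. The choice is fixed by requiring, as in \cite{BK18}, that $\JJ$ act on the Schwartz space of the basic affine space; see Example \ref{ex SL2}.

Fix $(L,\tau)$, and let $\Oo$ be the ring of regular functions on $\X(L)$. Let $\II_R$ be the $\Oo$-module of regular sections of the family $i_R(\tau\chi)$. Use the $\Phi_{R'|R}$ to identify the spaces of rational sections for the various $R$, and put
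\[
\EE=\sum_R\II_R,\qquad \Aa=\bigcup_K\End_\Oo(\EE^K),
\]
where $K$ runs over the compact open subgroups of $G$. By (I1), $\Aa$ acts canonically, by rational operators, on any family that is rationally isomorphic to $i_R(\tau\chi)$.

Let $\WW$ be the finite group of pairs $(w,\eta)$ with $w\in N_G(L)/L$, $\eta\in\X(L)$ and ${}^w\tau\simeq\tau\eta$. It acts on $\X(L)$ by $\chi\mapsto\eta\cdot{}^w\chi$. The corresponding isomorphisms of induced representations give it a semilinear action on rational endomorphisms of the family.

\begin{lem}
\label{lem bundle}
\begin{enumerate}
\item[(a)] If $\chi$ is $R$-dominant, then $\EE$ and $\II_R$ have the same localization at $\chi$. In particular, each $\EE^K$ is a vector bundle, and the fibre of $\EE$ at $\chi$ is $i_R(\tau\chi)$.
\item[(b)] The group $\WW$ preserves $\Aa$, and $\JJ=\bigoplus\Aa^\WW$, the sum being over pairs $(L,\tau)$ up to conjugacy and unramified twist.
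\end{enumerate}
\end{lem}
\begin{proof}
A minimal gallery from any $R'$ to $R$ crosses each wall towards the side of $R$. By Lemma \ref{lem normalization} (b), $\Phi_{R|R'}$ is therefore regular at $\chi$. This gives (a).

Hence $\Aa$ consists of the rational operators satisfying the regularity condition of Definition \ref{def J}, and that condition is stable under $\WW$. The Plancherel theorem \cite[\S\S VII, VIII]{Wal} identifies $\mathcal C(G)$ with the direct sum of the spaces of smooth $\WW$-invariant operator-valued functions on the unitary characters. This gives (b).
\end{proof}
For the Iwahori block, realizations of $J$ by equivariant vector bundles are given in \cite{BKK}.

\subsection{The spectral transform on $X_P$}
We have $\Ss_c(X_P)=i_P\HH(M)$. Let $\sigma$ be a smooth representation of $M$ and $u\in\sigma$. Inducing the map $h\mapsto\sigma(h)u$ attaches to each $f\in\Ss_c(X_P)$ a linear map
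\[
\hat f(\sigma)\colon\sigma\to i_P\sigma .
\]
It is functorial in $\sigma$ and regular in algebraic families, and the vectors $\hat f(\sigma)u$ span $i_P\sigma$.

By the Plancherel formula for $M$, this transform identifies $L^2(X_P)$ with the direct integral of the spaces $i_P\sigma\,\hat\otimes\,\sigma^\vee$ over irreducible tempered $\sigma$. An element $j\in\JJ$ acts by $\widehat{jf}(\sigma)=i_P\sigma(j)\hat f(\sigma)$. A unitary $G\times M$-map $L^2(X_Q)\to L^2(X_P)$ is the same as a measurable family of unitary intertwining operators $i_Q\sigma\to i_P\sigma$.

For $\sigma=i^M_{R}(\tau\chi)$, take this operator to be $\Phi_{RU_P|RU_Q}(\chi)$. By Lemma \ref{lem normalization} (c) it depends only on $\sigma$, and this defines the map $\Phi_{P|Q}$ of Theorem \ref{thm cusp}. A function $f$ is \emph{$M$-cuspidal} if $\hat f$ is supported on supercuspidal $\sigma$.

\section{Failure of the inclusion}
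We use the usual notation $\times$ and $\rtimes$ for induction in general linear and symplectic groups, and write $\St$ for the Steinberg representation of $\SL_2$. We say that a representation has \emph{exponent} $(a_1,\dots,a_k)$ if $\nu^{a_1}\otimes\dots\otimes\nu^{a_k}$ occurs in its normalized Jacquet module for the standard Borel subgroup. Exponents of induced representations are computed by the geometric lemma \cite{BZ}.

Until the last paragraph of the proof, $G=\Sp_6$. We take $P$ to be the standard parabolic subgroup with Levi factor $M=\GL_2\times\SL_2$, and $Q$ to be its opposite. For unramified $\chi=(\chi_1,\chi_2)$ put $\sigma_\chi=(\chi_1\times\chi_2)\otimes\St$. Then
\begin{equation}
\label{eqn families}
i_P\sigma_\chi=\chi_1\times\chi_2\rtimes\St,\qquad
i_Q\sigma_\chi\simeq\chi_2^{-1}\times\chi_1^{-1}\rtimes\St .
\end{equation}

\subsection{A reducible standard module}
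The following decomposition is in \cite{ST}. We include the short argument.
\begin{lem}
\label{lem Sp4}
The representation $1\rtimes\St$ of $\Sp_4$ is a direct sum $T_+\oplus T_-$, where $T_-$ has the single exponent $(0,1)$.
\end{lem}
\begin{proof}
Both $1\rtimes\St$ and $|\det|^{1/2}\rtimes1$ are subquotients of $\nu\times1\rtimes1$, in which the exponent $(0,1)$ has multiplicity two. Their exponents are
\[
(0,1),\,(0,1),\,(1,0),\,(1,0)\qquad\text{and}\qquad(0,1),\,(0,-1),\,(-1,0),\,(-1,0),
\]
respectively. The constituent $T_-$ of the second representation that has exponent $(0,1)$ is therefore also a constituent of the first. Comparing the two lists, it has no other exponent. It splits off because $1\rtimes\St$ is unitary.
\end{proof}

Let $p=(\nu,1)$. By Lemma \ref{lem Sp4},
\[
i_P\sigma_p=\Pi_+\oplus\Pi_-,\qquad\Pi_\pm=\nu\rtimes T_\pm .
\]
Let $\delta=|\det|^{1/2}\St_{\GL_2}$ be the irreducible subrepresentation of $\nu\times1$, and put $\sigma'=\delta\otimes\St\subset\sigma_p$.

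\begin{lem}
\label{lem asymmetry}
\begin{enumerate}
\item[(a)] The subrepresentation $i_P\sigma'$ of $i_P\sigma_p$ is not contained in $\Pi_+$.
\item[(b)] We have $\Hom_G(i_Q\sigma',\Pi_-)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), evaluation at the identity gives a map $\nu\rtimes(1\rtimes\St)\to1\rtimes\St$ which sends $\Pi_+$ to $T_+$. It suffices to show that it maps $i_P\sigma'$ onto $1\rtimes\St$. On $i_P\sigma'$ it is a composite of two maps. The first restricts sections from $G/P$ to the closed subvariety $\Sp_4/(P\cap\Sp_4)$. The second is induced from the map $\delta\otimes\St\to\St$ given by evaluating $\delta\subset\nu\times1$ at the identity. Both are surjective.

For (b), we have $i_Q\sigma'\simeq\delta^\vee\rtimes\St$, which is a quotient of $\delta^\vee\times\nu^{-1}\rtimes1$. The segments $\{\nu^{-1},1\}$ and $\{\nu^{-1}\}$ are not linked, so $\delta^\vee\times\nu^{-1}\simeq\nu^{-1}\times\delta^\vee$ by \cite{Zel}. Also $\delta^\vee$ is a quotient of $\nu^{-1}\times1$. Thus $i_Q\sigma'$ is a quotient of $\nu^{-1}\times\nu^{-1}\times1\rtimes1$.

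By Bernstein's second adjointness theorem \cite{Bus}, a nonzero map from this principal series to $\Pi_-$ would give $\Pi_-$ the exponent $(1,1,0)$. But the exponents of $\Pi_-$ are obtained by inserting $\pm1$ into $(0,1)$. They are $(\pm1,0,1)$, $(0,\pm1,1)$ and $(0,1,\pm1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm false}}
\begin{proof}[Proof of Theorem \ref{thm false}]
Suppose that $\Phi\colon L^2(X_P)\to L^2(X_Q)$ is unitary and equivariant, and that $\Phi\Ss_c(X_P)\subset\Ss(X_Q)$. The $\sigma_\chi$ with $\chi$ unitary form a component of the tempered dual of $M$, on which the Plancherel measure is equivalent to Haar measure. So $\Phi$ gives unitary operators $\Phi(\chi)\colon i_P\sigma_\chi\to i_Q\sigma_\chi$ for almost all unitary $\chi$. Write $\hat f(\chi)$ for $\hat f(\sigma_\chi)$.

We first show that $N=\Phi^{-1}$ is rational in $\chi$ and regular at $p$. By \eqref{eqn families} and Definition \ref{def J}, the transform of any element of $\Ss(X_Q)$ is rational, and is regular at $(1,\nu^{-1})$. This applies to $\Phi(\chi)\hat f(\chi)$ for every $f\in\Ss_c(X_P)$. The regular sections $\hat f(\chi)u$ span each fibre of $i_P\sigma_\chi$. Hence $\Phi(\chi)$ is rational, and is regular at $(1,\nu^{-1})$. Unitarity gives the identity of rational functions $N(\chi)=\Phi(\chi^*)^*$. So $N$ is regular at $(1,\nu)$.

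Let $s$ interchange $\chi_1$ and $\chi_2$, and write $N=rA$, where $A\colon i_Q\sigma_\chi\to i_P\sigma_\chi$ is the standard operator. The scalar $r$ is $s$-invariant, because for unitary $\chi$ both $N$ and $A$ depend only on the class of $\sigma_\chi$. We claim that $A$ has the same order along $D$ and $sD$ for every irreducible curve $D$. There are two cases.
\begin{itemize}
\item If $D$ is not one of the curves $\chi_1=\nu^{\pm1}\chi_2$, then the families $\sigma_\chi$ and $\sigma_{s\chi}$ are isomorphic near the generic point of $D$, and $A$ is functorial.
\item Along those two curves $A$ has order zero. Indeed, it is a product of three rank one operators, whose zeros and poles lie on curves where $\chi_1$, $\chi_1\chi_2$ or $\chi_2$ is constant.
\end{itemize}
So the polar divisor of $N$ is $s$-stable. It misses $(1,\nu)$, and therefore it misses $p$.

Now let $f\in\Ss_c(X_P)$, and write $\Phi f=\sum_kj_kf_k$ with $j_k\in\JJ$ and $f_k\in\Ss_c(X_Q)$. Since $N$ intertwines the actions of $\JJ$,
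\begin{equation}
\label{eqn expansion}
\hat f(\chi)=\sum_k i_P\sigma_\chi(j_k)\,N(\chi)\,\hat f_k(\chi).
\end{equation}
The point $p$ is dominant, so every factor is regular there. We follow $\sigma'$ through the three factors at $p$.
\begin{itemize}
\item By functoriality, $\hat f_k(p)\sigma'\subset i_Q\sigma'$.
\item By Lemma \ref{lem asymmetry} (b), $N(p)$ maps $i_Q\sigma'$ into $\Pi_+$.
\item The operator $i_P\sigma_p(j_k)$ preserves $\Pi_+$. Indeed, along the line $\chi=(\chi_1,1)$ the element $j_k$ preserves $\chi_1\rtimes T_+$ for unitary $\chi_1$, and so it does at every point of the line where it is regular.
\end{itemize}
Hence \eqref{eqn expansion} gives $\hat f(p)\sigma'\subset\Pi_+$ for all $f\in\Ss_c(X_P)$. These subspaces span $i_P\sigma'$, contradicting Lemma \ref{lem asymmetry} (a). This proves the theorem for $n=3$.

For $n>3$, let $P$ be the standard parabolic subgroup with Levi factor $M$, and obtain $Q$ by replacing $P\cap\Sp_6$ with its opposite. Choose unitary characters $\lambda_1,\dots,\lambda_{n-3}$ such that all $\lambda_i$, and all $\lambda_i\lambda_k^{\pm1}$ with $i\neq k$, are ramified. Then the rank one operators for roots outside $\Sp_6$ are regular and invertible for all unramified twists. So $\JJ$ acts regularly on $\lambda_1\times\dots\times\lambda_{n-3}\rtimes\pi$, for $\pi$ in either family \eqref{eqn families}, whenever $\pi$ is dominant for $\Sp_6$. By Fubini's theorem we may twist the $\lambda_i$ so that the identities which hold almost everywhere also hold for almost all $\chi$ with the $\lambda_i$ fixed. The argument above now applies with $\lambda_1\times\dots\times\lambda_{n-3}\rtimes$ placed before every representation of $\Sp_6$. Lemma \ref{lem asymmetry} (a) survives because induction is exact and faithful, and (b) is applied to the operator for $\Sp_6$ from which $N$ is induced.
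\end{proof}

\begin{rem}
The asymmetry in Lemma \ref{lem asymmetry} can be seen on the dual side, although the proof does not use this. Let $e\in\mathfrak{so}_7$ have Jordan type $(3,1^4)$, and grade $\C^7$ with pieces of dimensions $2,3,2$ in degrees $1,0,-1$ so that $e$ has degree $1$. There are exactly two graded $e$-stable isotropic flags with successive degrees $(0,-1,1)$. Those with degrees $(1,0,1)$ form two projective lines joined by a conic. The first variety is disconnected and the second is connected, so classes of points detect the sign character of the component group in one case and not in the other.
\end{rem}

\section{The cuspidal part}
\subsection{Proof of Theorem \ref{thm cusp}}
\begin{proof}[Proof of Theorem \ref{thm cusp}]
The idempotents of the Bernstein centre of $M$ preserve $\Ss_c(X_Q)$ and commute with $\JJ$ and $\Phi_{P|Q}$. So we may fix a unitary supercuspidal representation $\sigma$ of $M$, and compare the summands belonging to its orbit. We use the notation of Lemma \ref{lem bundle} with $(L,\tau)=(M,\sigma)$.

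Let $\Xi$ be the finite group of $\eta\in\X(M)$ with $\sigma\eta\simeq\sigma$. By Bernstein's description of the cuspidal blocks of $\HH(M)$ \cite{Ber}, the transform identifies the summand of $\Ss_c(X_Q)$ with $(\II_Q\otimes\sigma^\vee)^\Xi$. Taking $\Xi$-invariants is exact, and the action of $\Xi$ commutes with $\JJ$ and $\Phi_{P|Q}$. Hence the summands of $\Ss'(X_P)$ and $\Ss(X_P)$ are
\[
(\EE\otimes\sigma^\vee)^\Xi\qquad\text{and}\qquad\bigl((\JJ\cdot\II_P)\otimes\sigma^\vee\bigr)^\Xi,
\]
respectively. It remains to prove that the $\Oo$-submodule $\JJ\cdot\II_P$ is all of $\EE$. By Nakayama's lemma, applied to each $\EE^K$, it suffices to show that it surjects onto every fibre $\EE(\chi)$.

Fix $\chi$. Let $R_0=M_0U_0$ be the parabolic subgroup containing $M$ for which $\re\chi$ is central in $M_0$ and strictly dominant. Put
\[
R=(P\cap M_0)U_0,\qquad V=i^{M_0}_{P\cap M_0}(\sigma\chi).
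\]
Then $\chi$ is $R$-dominant, so $\EE(\chi)=i_R(\sigma\chi)=i_{R_0}V$. The representation $V$ is a twist of a unitary one, so it is semisimple. Write $V=\bigoplus_\rho V_\rho\otimes\C^{m_\rho}$ with the $V_\rho$ irreducible and distinct.

We first find the action of $\JJ$ on this fibre. By Lemma \ref{lem bundle} (b), the image of $\JJ$ consists of all smooth endomorphisms of $\EE(\chi)$ fixed by the stabilizer $\WW_\chi$. To see this, lift such an endomorphism to an element of $\Aa$ vanishing at the other points of the orbit $\WW\chi$, and average. If $(w,\eta)\in\WW_\chi$, then $w$ fixes $\re\chi$ and so comes from $M_0$. The corresponding operator on $\EE(\chi)$ is induced from an $M_0$-automorphism of $V$, built from a normalized intertwining operator for $M_0$.

Consequently the image of $\JJ$ contains all smooth endomorphisms of each $i_{R_0}V_\rho$, acting trivially on the multiplicity spaces. Every $\JJ$-stable subspace of $\EE(\chi)$ is therefore of the form $i_{R_0}V'$ for a subrepresentation $V'\subset V$. So it is enough to show that the composite
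\begin{equation}
\label{eqn evaluation}
i_P(\sigma\chi)\xrightarrow{\ \Phi_{R|P}(\chi)\ }i_{R_0}V\xrightarrow{\ \ev\ }V
\end{equation}
is surjective, where $\ev$ is evaluation at the identity.

The roots separating $P$ from $R$ lie outside $M_0$, so none of them is orthogonal to $\re\chi$. By (I3) and Lemma \ref{lem normalization} (b), the operator $A_{R|P}$ is regular at $\chi$, and $\Phi_{R|P}(\chi)$ is a nonzero multiple of $A_{R|P}(\chi)$. Now $\ev\circ A_{R|P}$ is the analytic continuation of integration along the $U_0$-orbits in $R_0P/P$. Consider the sections whose restriction to the closure of $R_0P/P$ has compact support inside $R_0P/P$. On these the integral is taken over a compact set, so it computes the continuation for every $\chi$. Every compactly supported section on $R_0P/P$ arises in this way, and $R_0P/P$ is fibred over $M_0/(P\cap M_0)$ with the $U_0$-orbits as fibres. So these sections already give all of $V$. Thus \eqref{eqn evaluation} is surjective, and $\JJ\cdot\II_P=\EE$.

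Finally, properties (a) and (b) of Lemma \ref{lem normalization} determine the divisor of each rank one normalizing factor. Two normalizations with these properties therefore differ by units of $\Oo$, and they give the same space $\Ss'(X_P)_\cusp$.
\end{proof}

\subsection{Proof of Corollary \ref{cor Borel}}
\begin{proof}[Proof of Corollary \ref{cor Borel}]
The first statement is Theorem \ref{thm cusp} for $P=B$. The Schwartz space of \cite{BK99} is $\Ss'(X_B)$ for the normalization in which a simple reflection acts by a fibrewise Fourier transform in two variables. By Example \ref{ex SL2}, this normalization has property (b) of Lemma \ref{lem normalization}, and it has property (a) by \cite{BK99}.
\end{proof}

\section{General linear groups}
Now let $G=\GL_n$. Write $\Wh_G$ and $\Wh_M$ for the functors of coinvariants with respect to the standard generic characters. For every $P$ there is an isomorphism
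\begin{equation}
\label{eqn heredity}
\Wh_G(i_P\sigma)\simeq\Wh_M(\sigma),
\end{equation}
functorial in the smooth representation $\sigma$ \cite[\S 4]{BZ}. If $\sigma$ is irreducible and tempered, then $i_P\sigma$ is irreducible and both sides are lines.

Let $\Phi_{P|Q}(\sigma)$ be the isomorphism $i_Q\sigma\to i_P\sigma$ that induces the identity on $\Wh_M(\sigma)$. We take permutation matrices as Weyl group representatives and use self-dual Haar measures. Then $\Phi_{P|Q}(\sigma)$ is the standard operator multiplied by Shahidi's local coefficient, and it is rational and unitary \cite[\S 3]{Sha}.

We need one more result, due to Jacquet and Shalika \cite{JS}: if $\chi$ is $R$-dominant, then the Whittaker functional of $i_R(\tau\chi)$ does not vanish on any nonzero subrepresentation.

\begin{lem}
\label{lem flat}
For each $f\in\Ss_c(X_Q)$ there is $f^\flat\in\Ss_c(X_P)$ such that
\[
\lambda\circ\widehat{\Phi_{P|Q}f}(\sigma)=\lambda\circ\widehat{f^\flat}(\sigma)
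\]
for every irreducible tempered $\sigma$ and every Whittaker functional $\lambda$ on $i_P\sigma$.
\end{lem}
\begin{proof}
Applying \eqref{eqn heredity} to $\HH(M)$ gives surjections from both $\Ss_c(X_Q)$ and $\Ss_c(X_P)$ onto $\Wh_M\HH(M)$. Choose $f^\flat$ with the same image as $f$. By functoriality, $\hat f(\sigma)u$ and $\widehat{f^\flat}(\sigma)u$ have the same image in $\Wh_M(\sigma)$ for every $u\in\sigma$. The operator $\Phi_{P|Q}(\sigma)$ induces the identity there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm GLn}]
Let $f\in\Ss_c(X_Q)$ be fixed by a compact open subgroup $K$, and put $\phi=\Phi_{P|Q}f$. We show that $\phi\in\Ss(X_P)$.

Fix $(L,\tau)$, with $\EE$, $\Aa$ and $\WW$ as in Lemma \ref{lem bundle}. Consider all families
\begin{equation}
\label{eqn presentations}
\sigma_\chi=i^M_{R'}\bigl({}^g(\tau\chi)\bigr),
\end{equation}
where $g\in G$ satisfies ${}^gL\subset M$, and $R'$ is a parabolic subgroup of $M$ with Levi factor ${}^gL$. Each $i_P\sigma_\chi$ is rationally isomorphic to $\EE$, so $\Aa$ acts on it. The identities below hold on all these families at once.

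Fix $\chi_0\in\X(L)$. By Lemma \ref{lem bundle} (a) and \eqref{eqn heredity}, the localization of $\EE$ at $\chi_0$ has a regular Whittaker functional $\lambda$ that is nonzero on the fibre. By the theorem of Jacquet and Shalika, the functionals $\lambda\circ h$ with $h\in\HH(G)$ span the dual of $\EE(\chi_0)^K$. By Nakayama's lemma they generate the dual of $\EE^K$ near $\chi_0$. Hence the projector $e_K$ onto the $K$-invariants can be written as
\[
e_K=\sum_l v_l\otimes(\lambda\circ h_l),
\]
with $h_l\in\HH(G)e_K$ and with sections $v_l$ of $\EE^K$ that are regular at $\chi_0$.

Put $f_l=(h_lf)^\flat$. Choose $K'\subset K$ fixing all the $h_lf$ and $f_l$, and put $a_l=v_l\otimes(\lambda\circ e_{K'})$. The $a_l$ lie in the localization of $\Aa$ at $\chi_0$, and Lemma \ref{lem flat} gives
\begin{equation}
\label{eqn local identity}
\hat\phi=e_K\hat\phi=\sum_la_l\,\widehat{\Phi_{P|Q}(h_lf)}=\sum_la_l\hat f_l .
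\end{equation}

The functions $c\in\Oo$ with $c\hat\phi\in\Aa\cdot\widehat{\Ss_c(X_P)}$ form an ideal. Clearing denominators in \eqref{eqn local identity} shows that this ideal does not vanish at $\chi_0$. As $\chi_0$ was arbitrary, we have an identity $\hat\phi=\sum_la_l\hat f_l$ with all $a_l\in\Aa$ and $f_l\in\Ss_c(X_P)$.

The element $(w,\eta)\in\WW$ permutes the families \eqref{eqn presentations}, replacing $g$ by $gw$. So the identity remains true when the $a_l$ are replaced by their translates under $\WW$, and hence by their averages. By Lemma \ref{lem bundle} (b), the averages are elements of $\JJ$ that vanish on the other components of the tempered dual of $G$. Only finitely many components have $K$-fixed vectors. Summing over these gives $\phi\in\Ss(X_P)$.

This proves (C1). Since $\JJ$ commutes with $\Phi_{P|Q}$ and $\Phi_{P|Q}^{-1}=\Phi_{Q|P}$, it also gives $\Phi_{P|Q}\Ss(X_Q)=\Ss(X_P)$.

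For (C2) we check property (b) of Lemma \ref{lem normalization}, working in the rank one Levi subgroup. Suppose the operator had a pole at a point where its target is dominant. The image of the leading term would be a nonzero subrepresentation killed by the Whittaker functional, contradicting the theorem of Jacquet and Shalika. The operator is nonzero there because it preserves that functional. So Theorem \ref{thm cusp} applies.
\end{proof}

\end{document}
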